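\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\DeclareMathOperator{\dist}{dist}

\title[Nonconvergence of the Abelian Sandpile]{A Nonconvergence Result for the Abelian Sandpile on Stationary Ergodic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the single-source Abelian sandpile need not have a scaling limit on a stationary ergodic graph. In every dimension $d\geq 2$, we delete an arbitrarily small density of edges from $\Z^d$ in a stationary and ergodic way. Almost surely, the pile of $n$ grains on the resulting graph is close to a Euclidean ball of the largest possible density for infinitely many $n$, and has a volume larger by a fixed factor for infinitely many others. The volume, the shape, the final configuration and the odometer all fail to converge. Thus the convergence theorem of Pegden and Smart, which Bou-Rabee extended to stationary ergodic initial conditions, does not extend to stationary ergodic graphs.
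\end{abstract}

\maketitle

\section{Introduction}

This paper answers, in the negative, the question of whether the Abelian sandpile has a scaling limit on every stationary ergodic subgraph of $\Z^d$. The counterexample exists in all dimensions $d\geq 2$, and it is not degenerate. It contains every vertex and all but an arbitrarily small density of the edges, and the endpoints of each missing edge are joined by a path of length three.

Let $G$ be a connected spanning subgraph of $\Z^d$, and place $n$ grains at the origin. A site holding at least as many grains as it has neighbors may \emph{topple}, sending one grain to each neighbor. The process ends after finitely many topplings, and the outcome does not depend on their order, see Bak, Tang and Wiesenfeld \cite{BTW} and Dhar \cite{Dh}. We write $s_n$ for the final configuration, $u_n(x)$ for the number of topplings at $x$, and $A_n$ for the set of sites that hold a grain at some time. The function $u_n$ is called the odometer.

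The problem is to describe, as $n\rightarrow\infty$, the set $n^{-1/d}A_n$ and the functions
\begin{equation}\label{intro_scaled}\overline{s}_n(x)=s_n(\floor{n^{1/d}x})\quad\textrm{and}\quad\overline{u}_n(x)=n^{-2/d}u_n(\floor{n^{1/d}x}).\end{equation}
For $G=\Z^d$, Pegden and Smart \cite{PS} proved that $\overline{s}_n$ converges weakly-$*$ and that $\overline{u}_n$ converges locally uniformly away from the origin. Bou-Rabee \cite[Theorem 9.2]{BR} proved that the scaling limit still exists when the grains are added to a bounded, stationary and ergodic background of height at most $2d-2$. Ergodicity is also the only decorrelation needed for the random walk on a sufficiently regular random subgraph of $\Z^d$ to converge, see Deuschel, Nguyen and Slowik \cite{DNS}. One might therefore expect the sandpile to converge whenever $G$ is stationary, ergodic and uniformly well connected.

To state the result, define $r_n$ by $(2d-1)\abs{B_{r_n}}=n$. Since no site retains more than $2d-1$ grains, we always have $\abs{A_n}\geq\abs{B_{r_n}}$.

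\begin{thm}\label{main} Let $d\geq 2$. There exists $c_*=c_*(d)>0$ such that, for every $\epsilon>0$, there is a random connected spanning subgraph of $\Z^d$ with the following properties. Its law is stationary and ergodic under translations, each edge is missing with probability less than $\epsilon$ and, almost surely,
\begin{equation}\label{intro_dense} A_n\subset B_{(1+\epsilon)r_n}\quad\textrm{for infinitely many }n,\end{equation}
and
\begin{equation}\label{intro_dilute} \abs{A_n}\geq(1+c_*)\abs{B_{r_n}}\quad\textrm{for infinitely many }n.\end{equation}
If $\epsilon$ is small in terms of $d$ then, almost surely, $\abs{A_n}/n$ has no limit, $n^{-1/d}A_n$ has no Hausdorff limit, and neither $\overline{s}_n$ nor $\overline{u}_n$ converges in the sense of distributions on $\R^d\setminus\{0\}$.
\end{thm}

The graph is a limit of randomly shifted periodic graphs, each obtained from the previous one by changing a very small density of edges. Such changes have little effect on the linear theory. They can have a large effect on the sandpile, because the odometer is integer-valued and its gradient is of order $n^{1/d}$, while stability is a constraint of order one on its Laplacian. We alternate between two kinds of change.

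The first kind produces (\ref{intro_dense}). The odometer is the least integer-valued supersolution of a discrete obstacle problem, so it suffices to construct one good supersolution. Our periodic graphs carry integer supersolutions of nearly maximal density with one particular Hessian and all slopes. We use these on small blocks, and we separate the blocks by thin walls. The conductivity of the walls is tuned so that the pieces fit together into an approximation of a nearly radial function. This works at one scale and for a positive fraction of the positions of the source. See Sections 4 and 5.

The second kind produces (\ref{intro_dilute}). We insert thin layers that destroy a family of integer relations among the values of the harmonic coordinate $\ell$. A counting argument then shows that, for at least half of the slopes $t$, an integer function close to $t\ell$ cannot have a nearly maximal Laplacian. The slope of the odometer sweeps through a long interval, and an energy estimate prevents it from skipping these values. See Sections 6 and 7.

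The closest earlier work is that of Bou-Rabee, Cooperman and Dario \cite{BCD}. They point out that the arguments of \cite{PS,BR} presuppose an affine invariance, which on periodic graphs comes from integer-valued harmonic functions of linear growth. They prove that the supercritical Bernoulli percolation cluster has no nonconstant function of this kind, and they pose the convergence of the sandpile on the cluster as a conjecture. That model was simulated by Sadhu and Dhar \cite{SD}. Our graph is not mixing, and Theorem \ref{main} does not decide the conjecture. It shows that a proof must use more than ergodicity and good connectivity. The idea of destroying an exact linear relation by changing a distant edge, which we use in Section 6, comes from \cite{BCD}.

More generally, the least action principle is due to Fey, Levine and Peres \cite{FLP}, and rounding and pointwise minima are used to build integer supersolutions in \cite{FLP,PS} and in Levine, Pegden and Smart \cite{LPS}. Limit shapes were known to fail for exploding sandpiles, see Bou-Rabee \cite{BR2}, which concern the growth in time of a pile that never stabilizes. Counterexamples to stochastic homogenization, in which different scales favor different behaviors, were found for nonconvex Hamilton-Jacobi equations by Ziliotto \cite{Zi} and by Feldman and Souganidis \cite{FS}. Limits of randomly shifted periodic structures are a familiar source of ergodic counterexamples, see Arlotto and Steele \cite{AS} and Barlow, Burdzy and Tim\'ar \cite{BBT}.

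Section 2 contains the notation, two facts about supersolutions and the standing assumption. Section 3 introduces the harmonic coordinate. The walls are designed in Section 4 and applied in Section 5, and the layers are designed in Section 6 and applied in Section 7. We prove Theorem \ref{main} in Section 8. Standard elliptic estimates and their consequences are collected in the appendix, Section 9.

\section{Preliminaries}

\subsection{Notation}

We write $B_r(x)$ for the open Euclidean ball and $B_r=B_r(0)$. The symbol $\abs{E}$ denotes cardinality or Lebesgue measure. When a subset of $\R^d$ is used as a set of sites, it is intersected with $\Z^d$. The \emph{height} of $x$ is $x_d$. We write $\partial_i$ for partial derivatives, $\nabla_iv(x)=v(x+e_i)-v(x)$ for differences, and $\Delta_\perp$ for the lattice Laplacian in the variables $x_2,\ldots,x_d$. The mean of a periodic function is $\langle v\rangle$. For a positive constant or function $\alpha$ we set
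$$L_\alpha g=\partial_1(\alpha\,\partial_1g)+\sum_{i=2}^d\partial_i^2g.$$
The constants $c,C>0$ may change from line to line, and depend only on $d$ unless we indicate otherwise.

\subsection{The graphs and the sandpile}

For every $x$ of even height, call the edges $\{x,x+e_1\}$ and $\{x+e_d,x+e_d+e_1\}$ a \emph{pair}, with base point $x$. Let $\cG$ be the class of spanning subgraphs of $\Z^d$ in which all missing edges are parallel to $e_1$, and at most one edge of each pair is missing. For $G\in\cG$, let $a(x)\in\{0,1\}$ indicate the presence of $\{x,x+e_1\}$ and let $\mathbf{a}=\mathrm{diag}(a,1,\ldots,1)$. The graph Laplacian is
$$\Delta_Gv(x)=a(x)\nabla_1v(x)-a(x-e_1)\nabla_1v(x-e_1)+\Delta_\perp v(x).$$

We will use three features of this class. First, each missing edge has a detour of length three, so the usual elliptic estimates hold uniformly, see Proposition \ref{app_elliptic}. Second, $\Delta_G=\Delta_\perp$ on functions independent of $x_1$. Third, all edges parallel to $e_d$ are present. Hence the equation $\Delta_Gv=f$ at height $k$ expresses $v$ at height $k\pm1$ as an integer combination of $f$ and of nearby values of $v$ at heights $k$ and $k\mp1$. We call this \emph{propagation}.

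For the sandpile on $G$ started from $n$ grains at $z$, we write $u$, $s$ and $A=A^G_{n,z}$ for the odometer, the final configuration and the set of visited sites. Thus
$$s=n\delta_z+\Delta_Gu\quad\textrm{and}\quad0\leq s\leq\deg-1\leq 2d-1.$$
Changing edges that have no endpoint in $A$ does not change the sandpile. The following is a local form of the least action principle of \cite{FLP}.

\begin{prop}\label{least} Let $G\in\cG$ and $E\supset\{u>0\}$. Let $v$ be integer-valued and nonnegative on $E$ and its neighbors, with $n\delta_z+\Delta_Gv\leq\deg-1$ on $E$. Then $u\leq v$ on $E$.\end{prop}

\begin{proof} Otherwise, consider the first moment at which some $x\in E$ is about to topple for the $(v(x)+1)$-th time. Each neighbor $y$ has toppled at most $v(y)$ times. So $x$ holds at most $n\delta_z(x)+\Delta_Gv(x)\leq\deg(x)-1$ grains, and cannot topple.\end{proof}

Supersolutions will be assembled by the following rule. A site of a set is \emph{interior} if all its $\Z^d$-neighbors belong to the set.

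\begin{prop}\label{glue} Let $G\in\cG$, $g:\Z^d\rightarrow\R$ and $b:\Z^d\rightarrow\Z$. Let $E_k$ be disjoint sets and $q_k:E_k\rightarrow\Z$. Suppose that $b+\Delta_Gq_k\leq\deg-1$ at the interior sites of $E_k$, and that $q_k\geq g$ at its other sites. Define $v=\min(\floor{g},q_k)$ on each $E_k$ and $v=\floor{g}$ elsewhere. Then $b+\Delta_Gv\leq\deg-1$ at every site where $v<\floor{g}$ or $b+\Delta_Gg\leq0$.\end{prop}

\begin{proof} If $v(x)<\floor{g(x)}$, then $x$ is interior to some $E_k$ and $q_k$ touches $v$ from above at $x$. Hence $\Delta_Gv(x)\leq\Delta_Gq_k(x)$. Otherwise $\floor{g}$ touches $v$ from above at $x$, and
$$b(x)+\Delta_Gv(x)\leq b(x)+\Delta_G\floor{g}(x)<b(x)+\Delta_Gg(x)+\deg(x)\leq\deg(x).$$
The left side is an integer.\end{proof}

\subsection{The assumptions}

Fix an even integer $M$, large in terms of $d$. A graph has period $p$ if it is invariant under $p\Z^d$, and all periods are taken to be multiples of $M$. For periodic $G,G'\in\cG$, set
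$$\mu(G)=\langle1-a\rangle\quad\textrm{and}\quad\dist(G,G')=\langle\abs{a-a'}\rangle.$$
Let $Z(G)$ be the union of $M\Z$ and the set of heights of the missing edges of $G$. For periodic $G$, let $\zeta(G)$ be its density in $\Z$. The standing assumption is that
\begin{equation}\label{steady} G\in\cG\textrm{ has period }p,\quad0<\mu(G)<M^{-3}\quad\textrm{and}\quad\zeta(G)<2/M.\end{equation}
A graph satisfying (\ref{steady}) for some $p$ is called \emph{admissible}. An example is obtained by deleting the edges $\{x,x+e_1\}$ with $x\in M^2\Z^d$.

\section{The Harmonic Coordinate}

In this section we record the linear theory of a periodic graph $G\in\cG$. The functions $x_2,\ldots,x_d$ are harmonic. There is also a unique harmonic function $\ell=\ell_G$ such that $\ell-x_1$ is periodic and $\ell(0)=0$. It is determined by a finite linear system with integer coefficients, so its values are rational and have a common denominator. The effective conductivity in the direction $e_1$ is
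$$\alpha(G)=\langle a\nabla_1\ell\rangle=\langle\nabla\ell\cdot\mathbf{a}\nabla\ell\rangle=\min_{v-x_1\textrm{ periodic}}\langle\nabla v\cdot\mathbf{a}\nabla v\rangle.$$

\begin{prop}\label{coordinate} For periodic $G\in\cG$, we have $\nabla_1\ell>0$ everywhere and $\mu(G)\leq1-\alpha(G)\leq C\mu(G)^{1/2}$. In particular, (\ref{steady}) implies $1-1/M<\alpha(G)<1$.\end{prop}

\begin{proof} Applying $\nabla_1$ to $\Delta_G\ell=0$ shows that $\pi=\nabla_1\ell$ satisfies
\begin{equation}\label{adjoint}(a\pi)(x+e_1)-2(a\pi)(x)+(a\pi)(x-e_1)+\Delta_\perp\pi(x)=0.\end{equation}
Thus $\pi$ is an invariant signed measure for the Markov chain that jumps from $x$ to $x\pm e_1$ at rate $a(x)$, and to each $x\pm e_i$, $i\geq2$, at rate one. This chain is irreducible, since each pair contains an edge of $G$. On the period torus, $\pi$ is therefore a multiple of a positive function, and $\langle\pi\rangle=1$.

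The competitor $v=x_1$ gives $\alpha(G)\leq1-\mu(G)$. The detours give $\langle\pi^2\rangle\leq C\alpha(G)\leq C$, and hence $1-\alpha(G)=\langle(1-a)\pi\rangle\leq C\mu(G)^{1/2}$.\end{proof}

Every rational number $\alpha'\in[1-1/M,1]$ is itself an effective conductivity. Indeed, choose a periodic subset of $M\Z$ of density $1-\alpha'$ in $\Z$, and delete all edges parallel to $e_1$ at those heights. Then $\ell=x_1$ and the conductivity is $\alpha'$. We call these graphs \emph{laminates}.

For admissible $G$, define
$$\rho=(2d-1)(1-2/M)\quad\textrm{and}\quad\rho_G=(2d-1)(1-\zeta(G))>\rho.$$
The next proposition supplies the supersolutions to be used on the blocks.

\begin{prop}\label{quadratic} Assume (\ref{steady}), and let $q(x)-\frac12\rho_Gx_d^2$ be affine. There exist $q_R:\Z^d\rightarrow\Z$ with $\Delta_Gq_R\leq\deg-1$ such that, as $R\rightarrow\infty$, $R^{-2}q_R(\floor{Rx})\rightarrow q(x)$ locally uniformly.\end{prop}

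\begin{proof} Let $w:\Z\rightarrow\Z$ have second difference $0$ on $Z(G)$ and $2d-1$ elsewhere. Then $w(k)=\frac12\rho_Gk^2+O(1+\abs{k})$. Sites whose height is not in $Z(G)$ have degree $2d$, so $\Delta_Gw(x_d)\leq\deg-1$. Write the affine part of $q$ as $b_0+\sum b_ix_i$, let $N\ell$ be integer-valued with $N\geq1$, and take
$$q_R(x)=w(x_d)+\floor{R^2b_0}+\floor{Rb_1/N}N\ell(x)+\sum_{i=2}^d\floor{Rb_i}x_i.\qedhere$$
\end{proof}

\section{The Cell Problem}

We now show that, after a sparse change of the graph, integer supersolutions approximate any smooth solution of $L_\alpha U=\rho$ with $\partial_1U\neq0$. In this section and the next, $\alpha=\alpha(G)$.

We begin with a problem on the torus $\mathbb{T}=\R^d/\Z^d$. The set $Q$ below is a block, its complement is the wall, and $F$ determines the change of conductivity.

\begin{prop}\label{cell} Assume (\ref{steady}). Let $\delta>0$, and let $\mathcal{N}$ be a compact set of symmetric matrices $N$ satisfying $\alpha N_{11}+\sum_{i\geq2}N_{ii}=\rho$. There exist a smooth convex open set $Q\Subset(-\frac12,\frac12)^d$ with $\abs{Q}>1-\delta$, a compact set $K\subset Q$, a number $\theta>0$, and functions $\Psi_N,F_N\in C^\infty(\mathbb{T})$ depending affinely on $N$, with the following properties. The $F_N$ vanish on a fixed neighborhood of $\overline{Q}$ and, for $N\in\mathcal{N}$,
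\begin{equation}\label{cell_1}\rho+L_\alpha\Psi_N+\partial_1F_N\leq-\theta\quad\textrm{on }\mathbb{T}\setminus K,\end{equation}
\begin{equation}\label{cell_2}\Psi_N(y)+\tfrac12y\cdot Ny-\tfrac12\rho_Gy_d^2\quad\textrm{is at least }\theta\textrm{ on }K\textrm{ and at most }-\theta\textrm{ on }\partial Q.\end{equation}
\end{prop}

\begin{proof} Choose $Q$ with $\abs{Q}>1-\delta$ and $\rho_G\abs{Q}>\rho$, and let $W=\mathbb{T}\setminus\overline{Q}$. We first claim that
\begin{equation}\label{cell_3}\left\{L_\alpha\phi+\partial_1F\;:\;\phi,F\in C_c^\infty(W)\right\}\textrm{ is uniformly dense in }\Big\{E\in C_0(W)\;:\;\int_WE=0\Big\}.\end{equation}
Let $\vartheta$ be a finite signed measure on $W$ that annihilates the first set. Then $L_\alpha\vartheta=0$, so $\vartheta$ has an analytic density, and $\partial_1\vartheta=0$. The density is therefore harmonic in $(y_2,\ldots,y_d)$. For $y_1$ near $\frac12$, the set $W$ contains the whole torus $\{y_1\}\times\R^{d-1}/\Z^{d-1}$. So the density is constant on an open slab and, since $W$ is connected, on all of $W$. The Hahn-Banach theorem gives (\ref{cell_3}).

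Next, choose a smooth $\chi:\overline{Q}\rightarrow[0,1]$ that equals one outside a compact set $K\subset Q$ and satisfies $(\rho_G+1)\int_Q\chi<\rho_G\abs{Q}-\rho$. Solve
$$L_\alpha\beta=-(\rho_G+1)\chi\;\textrm{ in }Q,\qquad\beta=0\;\textrm{ on }\partial Q.$$
Then $\beta>0$ in $Q$, and $\beta$ extends smoothly beyond $\overline{Q}$. For a cutoff $\eta\in C_c^\infty((-\frac12,\frac12)^d)$ equal to one near $\overline{Q}$, set
$$\Psi^0_N=\eta\left(\tfrac12\rho_Gy_d^2-\tfrac12y\cdot Ny+\beta-\tfrac12\min_K\beta\right)\quad\textrm{and}\quad E_N=\rho+L_\alpha\Psi^0_N.$$
The function $\Psi_N^0$ satisfies (\ref{cell_2}) for small $\theta$. Near $\overline{Q}$ we have $E_N=\rho_G+L_\alpha\beta$, which is independent of $N$ and equals $-1$ on $\overline{Q}\setminus K$. Since $\int_\mathbb{T}E_N=\rho$,
$$\int_WE_N=\rho-\rho_G\abs{Q}+(\rho_G+1)\int_Q\chi<0.$$
Hence there is a continuous, strictly negative function $E_-$ on $\overline{W}$, independent of $N$, that agrees with $E_N$ near $\partial W$ and has the same integral over $W$.

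By (\ref{cell_3}), we can approximate $E_--E_N$ uniformly by $L_\alpha\phi_N+\partial_1F_N$, with $\phi_N,F_N\in C_c^\infty(W)$. Do this for an affine basis of the space $\{\alpha N_{11}+\sum_{i\geq2}N_{ii}=\rho\}$, and extend affinely. The error is then uniformly small on $\mathcal{N}$, and $\Psi_N=\Psi_N^0+\phi_N$ has the required properties.\end{proof}

\begin{prop}\label{tune} Assume (\ref{steady}). Let $O\subset\R^d$ be bounded and open. Let $U$ be smooth in a neighborhood of $\overline{O}$, with $L_\alpha U=\rho$ and $\partial_1U\neq0$ there. For large $R$, there exist $G_R\in\cG$ and $v_R:\Z^d\rightarrow\Z$ such that $G_R$ differs from $G$ in $o(R^d)$ edges, $Z(G_R)\subset Z(G)$,
$$\Delta_{G_R}v_R\leq\deg_{G_R}-1\;\textrm{ on }RO\quad\textrm{and}\quad\lim_{R\rightarrow\infty}\max_{x\in RO}\abs{R^{-2}v_R(x)-U(x/R)}=0.$$\end{prop}

\begin{proof} Choose a smooth bounded open set $D\supset\overline{O}$ such that the hypotheses on $U$ hold near $\overline{D}$. Fix $\delta>0$. By a diagonal argument, it suffices to achieve, for all large $R$, an error of at most $\delta$ with at most $4\delta\abs{D}R^d$ changed edges.

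Apply Proposition \ref{cell} to the Hessians $N(x)$ of $U$ at the points $x\in\overline{D}$. For small $\lambda>0$, define
$$g(x)=U(x)+\lambda^2\Psi_{N(x)}(x/\lambda)\quad\textrm{and}\quad\alpha_\lambda(x)=\alpha+\frac{\lambda F_{N(x)}(x/\lambda)}{\partial_1g(x)}.$$
Since $\partial_1g=\partial_1U+O(\lambda)$, we have $\alpha_\lambda=\alpha+O(\lambda)$. By Proposition \ref{coordinate}, $\alpha_\lambda$ takes values in $(1-1/M,1)$. Moreover,
$$f:=L_{\alpha_\lambda}g=\rho+\big(L_\alpha\Psi_N+\partial_1F_N\big)(x/\lambda)\Big|_{N=N(x)}+O(\lambda).$$
For $k\in\Z^d$, let $Q_k=\lambda(k+Q)$ and $K_k=\lambda(k+K)$. For small $\lambda$, (\ref{cell_1}) gives $f<0$ on $\overline{D}\setminus\bigcup K_k$.

Call $k$ relevant if $Q_k$ meets $\overline{O}$. For such $k$ we have $Q_k\Subset D$, and we set
$$q_k(x)=U(\lambda k)+\sum_{i=1}^d\partial_iU(\lambda k)(x_i-\lambda k_i)+\tfrac12\rho_G(x_d-\lambda k_d)^2.$$
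On $\overline{Q}_k$, Taylor's formula shows that $\lambda^{-2}(g-q_k)$ differs by $O(\lambda)$ from the function in (\ref{cell_2}), with $N=N(\lambda k)$ and $y=x/\lambda-k$. Therefore, for small $\lambda$,
\begin{equation}\label{tune_1}q_k<g\;\textrm{ on }K_k\quad\textrm{and}\quad q_k>g\;\textrm{ on }\partial Q_k.\end{equation}
Fix $\lambda$ so small that also $\abs{g-U}<\delta/2$ on $D$, $\abs{q_k-U}<\delta/2$ on each relevant $Q_k$, and $\abs{D\setminus\bigcup_{k\in\Z^d}Q_k}<2\delta\abs{D}$.

We now realize $\alpha_\lambda$ by a graph. Partition $D$ into its intersections $D_i$ with the cubes of a fine grid. If $\alpha_\lambda\equiv\alpha$ on $D_i$, let $G^i=G$. Otherwise, let $G^i$ be a laminate whose conductivity is close to the values of $\alpha_\lambda$ on $D_i$. When the grid is fine, the pieces of the second kind are at positive distance from all the blocks. Define $G_R$ by copying from $G^i$ the pairs with base point in $RD_i$, and copying all remaining pairs from $G$. Then $G_R\in\cG$ and $Z(G_R)\subset Z(G)$. For large $R$, at most $4\delta\abs{D}R^d$ edges are changed, and none of them touches a set $RQ_k$.

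Extend $g$ from $\overline{D}$ to a Lipschitz function on $\R^d$, and let $g_R$ solve
$$\Delta_{G_R}g_R=f(\cdot/R)\;\textrm{ in }RD,\qquad g_R=R^2g(\cdot/R)\;\textrm{ elsewhere}.$$
By Proposition \ref{app_homog} of the appendix, $R^{-2}g_R(\floor{Rx})$ converges locally uniformly in $D$ to the solution $g'$ of $L_{\alpha'}g'=f$ with boundary values $g$, where $\alpha'=\alpha(G^i)$ on $D_i$. As $\alpha'\rightarrow\alpha_\lambda$ uniformly, $g'\rightarrow g$ in $H^1(D)$ and, by De Giorgi's estimate, locally uniformly. Fix the grid and the laminates so that (\ref{tune_1}) holds with $g'$ in place of $g$, and $\abs{g'-U}<3\delta/4$ on $\overline{O}$.

Let $q_{k,R}$ be given by Proposition \ref{quadratic}. For large $R$ and relevant $k$, we have $q_{k,R}<\floor{g_R}$ on $RK_k$, and $q_{k,R}>g_R$ at the non-interior sites of $RQ_k$. At the sites of $RO$ outside these sets $RK_k$, we have $\Delta_{G_R}g_R<0$. Proposition \ref{glue}, with $b=0$ and $E_k=RQ_k$, yields $v_R$.\end{proof}

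\section{The Dense Scales}

In this section we apply Proposition \ref{tune} to a perturbation of the radial solution of $L_\alpha U=\rho$. The radial solution has $\partial_1U=0$ on the hyperplane $\{x_1=0\}$, so we give up a thin strip around this hyperplane. The strip also leaves room to move the source. It is important that the number $\nu$ below does not depend on $G$ or $\delta$.

\begin{prop}\label{dense} There exists $\nu=\nu(d,M)>0$ with the following property. Assume (\ref{steady}) and let $\delta>0$. There exist an integer $n>1/\delta$, a multiple $P>1/\delta$ of $p$, and an admissible graph $G'$ of period $P$ such that $\dist(G,G')<\delta$ and
$$A^{G'}_{n,z}\subset B_{(1+C/M)r_n}(z)\quad\textrm{for every site }z\in B_{2\nu P}+P\Z^d.$$\end{prop}

\begin{proof} Set $\sigma=M^{-2}$, $m=\rho\sqrt{\alpha}\abs{B_1}$ and $\abs{x}_\alpha=(x_1^2/\alpha+x_2^2+\cdots+x_d^2)^{1/2}\geq\abs{x}$. We take $n=\floor{mR^d}$ with $R$ large. By Proposition \ref{app_sand} of the appendix, there is $C_1=C_1(d)\geq2$ such that, on any graph in $\cG$, the pile started from a site $z\in B_R$ stays in $\{\abs{x}_\alpha<C_1R\}$. Let $D=\{\abs{x}_\alpha<C_1+2\}$.

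Define $\varphi\geq0$ on $(0,\infty)$ by $\varphi(1)=0$ and $\varphi'(r)=\frac{\rho}{d}(r-r^{1-d})$, so that $L_\alpha\varphi(\abs{x}_\alpha)=\rho-m\delta_0$. Let $\tilde\varphi$ be the $C^1$ function that equals $\varphi$ for $r\leq1-\sigma$ and for which $r^{d-1}\tilde\varphi'$ is constant for $r\geq1-\sigma$. Then $\tilde\varphi<\varphi$ for $r>1-\sigma$. Also set
$$\psi(t)=\frac{\rho}{\alpha}\Big(\frac{\sigma^2}{2}-\sigma\abs{t}\Big)\quad\textrm{and}\quad\tilde\psi(t)=\psi(t)-\frac{\rho}{2\alpha}(\sigma-\abs{t})_+^2.$$
The function $\tilde\psi$ is $C^1$, and equals $-\rho t^2/2\alpha$ for $\abs{t}\leq\sigma$. Define
$$U(x)=\varphi(\abs{x}_\alpha)+\psi(x_1),\qquad V(x)=\tilde\varphi(\abs{x}_\alpha)+\tilde\psi(x_1),$$
$$O=\{\abs{x}_\alpha<1-\sigma/2,\;\abs{x_1}>\sigma/2\},\qquad O_0=\{\abs{x}_\alpha\leq1-\sigma,\;\abs{x_1}\geq\sigma\}.$$

Near $\overline{O}$ we have $L_\alpha U=\rho$ and $x_1\partial_1U<0$. Let $G_R$ and $v_R$ be given by Proposition \ref{tune}. The function $V$ satisfies
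$$L_\alpha V=f-m\delta_0,\quad\textrm{where}\quad f=\rho\mathbf{1}_{\{\abs{x}_\alpha\leq1-\sigma\}}-\rho\mathbf{1}_{\{\abs{x_1}\leq\sigma\}},$$
and $f\leq0$ outside $O_0$. There is $\gamma=\gamma(d,M)\in(0,\sigma)$ such that
\begin{equation}\label{dense_1}U=V\;\textrm{ on }O_0,\qquad U\geq V\;\textrm{ on }O,\qquad U\geq V+4\gamma\;\textrm{ on }\partial O.\end{equation}
Furthermore,
\begin{equation}\label{dense_2}V\geq-C\sigma\;\textrm{ on }D\quad\textrm{and}\quad V\leq C\sigma\;\textrm{ on }D\setminus B_1.\end{equation}

Let $\Gamma$ be the Green's function of $-L_\alpha$ in $D$. A linear change of variables turns it into the Green's function of a ball, and $\frac12\leq\alpha\leq1$. So there is $\eta=\eta(d,M)\in(0,\sigma/8)$ such that
$$m\abs{\Gamma(x,y)-\Gamma(x,0)}\leq\gamma/2\quad\textrm{whenever}\quad\abs{y}\leq\eta\;\textrm{ and }\;\sigma/4\leq\abs{x}_\alpha\leq C_1+1.$$
For a site $z$ with $\abs{z}\leq\eta R$, let $V_R$ solve $\Delta_{G_R}V_R=f(\cdot/R)-n\delta_z$ in $RD$, with $V_R=R^2V(\cdot/R)$ elsewhere. Since $G_R$ differs from $G$ in $o(R^d)$ edges, Proposition \ref{app_homog} shows that, for large $R$ and all such $z$,
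\begin{equation}\label{dense_3}\abs{R^{-2}V_R(x)-V(x/R)}\leq\gamma\quad\textrm{whenever}\quad\sigma/4\leq\abs{x/R}_\alpha\leq C_1+1.\end{equation}

Put $g=V_R+2\gamma R^2$. By (\ref{dense_1}) and (\ref{dense_3}), for large $R$ we have $v_R<\floor{g}$ on $RO_0$, and $v_R>g$ at the non-interior sites of $RO$. Also $z\notin RO$. Proposition \ref{glue}, applied with $b=n\delta_z$ and the single set $RO$, gives an integer function $v$ with
$$n\delta_z+\Delta_{G_R}v\leq\deg_{G_R}-1\quad\textrm{on }RD.$$
On the set $\{\abs{x}_\alpha\leq(C_1+1)R\}$ we have $v\geq-C\sigma R^2$. For $\abs{x}_\alpha\geq\sigma R/4$ this follows from (\ref{dense_1})--(\ref{dense_3}). For the other sites it follows from the minimum principle, since $V_R$ is superharmonic there. On the part of the same set outside $B_R$, we have $v\leq C\sigma R^2$.

Proposition \ref{least}, applied to $v+\lceil C\sigma R^2\rceil$, now shows that the odometer on $G_R$ satisfies $u\leq C\sigma R^2$ outside $B_R$. By Proposition \ref{app_sand}(b), $u=0$ outside $B_{(1+C\sqrt\sigma)R}$. Since
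$$\lim_{R\rightarrow\infty}(R/r_n)^d=\frac{2d-1}{\rho\sqrt\alpha}\leq1+\frac{C}{M},$$
we obtain $A^{G_R}_{n,z}\subset B_{(1+C/M)r_n}(z)$.

Finally, let $P$ be a multiple of $2p$ between $4(C_1+2)R$ and $5(C_1+2)R$. Let $G'$ be the graph of period $P$ whose coefficient $a$ agrees with that of $G_R$ on $[-P/2,P/2)^d$. The sandpiles just considered are the same on $G'$ and $G_R$. We have $Z(G')\subset Z(G)$ and $\dist(G,G')\rightarrow0$ as $R\rightarrow\infty$, so $G'$ is admissible for large $R$. Take $\nu=\eta/(10(C_1+2))$.\end{proof}

\section{The Generic Layer}

We turn to the second kind of change, whose purpose is to remove integer relations among the values of the harmonic coordinate. Given (\ref{steady}), set
$$Tv(x)=v(x+pe_1)-v(x),\qquad T^*v(x)=v(x-pe_1)-v(x),\qquad j=d+4.$$
Both operators commute with $\Delta_G$. Let $r$ be a multiple of $p$, let $\square=[0,r)^d$, and let $S$ be the set of sites of $\square$ that have degree $2d$ in $G$. By (\ref{steady}), $\abs{S}\geq r^d/2$. Let $\mathcal{S}$ be the set of nonzero functions $\sigma:\Z^d\rightarrow\{-1,0,1\}$ supported in $S$. For $\sigma\in\mathcal{S}$ and $y\in r\Z^d$, define
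$$\lambda_{\sigma,y}(v)=\sum_x\sigma(x)\,T^jv(x+y).$$
A point $y\in r\Z^d$ is \emph{generic} for a periodic graph $G'$ if $\lambda_{\sigma,y}(\ell_{G'})\neq0$ for every $\sigma\in\mathcal{S}$.

The first proposition is the reason why harmonicity alone does not force any of these relations.

\begin{prop}\label{dissociated} Assume (\ref{steady}). No finitely supported $\psi:\Z^d\rightarrow\Z$ satisfies $\Delta_G\psi\in\mathcal{S}$.\end{prop}

\begin{proof} After a change of sign, we may assume that $\max\psi>0$. Among the maximizers of greatest height, choose $x$ with $x_1$ greatest. Since $\psi(x+e_d)<\psi(x)$, we have $\Delta_G\psi(x)\leq-1$, and so $x\in S$. Then $x+e_1$ is a neighbor of $x$ in $G$ and $\psi(x+e_1)<\psi(x)$. Hence $\Delta_G\psi(x)\leq-2$, a contradiction.\end{proof}

\begin{prop}\label{layer} Assume (\ref{steady}) and fix $r$. There exist a multiple $H$ of $r$, an integer $b$ and, for every large multiple $P$ of $4H$, a graph $G_P\in\cG$ of period $P$ with the following properties. The graph $G_P$ agrees with $G$ at all heights in $[0,P-b)+P\Z$ and, as $P\rightarrow\infty$, all but $o(P^d)$ points of $r\Z^d\cap[0,P)^d$ are generic for $G_P$.\end{prop}

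\begin{proof} Fix a multiple $H$ of $r$ with $H>3r+jp$, and consider the cylinder $\mathcal{C}=(\Z/H\Z)^{d-1}\times\Z$. A finitely supported function on $\Z^d$ is projected to $\mathcal{C}$ by summing its translates. Call $G'\in\cG$ a \emph{modification} if it descends to $\mathcal{C}$ and differs there from $G$ in finitely many edges, all of negative height.

\emph{Step 1: the harmonic coordinate of a modification.} Let $\mathcal{E}'(v,w)=\sum_\mathcal{C}\nabla v\cdot\mathbf{a}'\nabla w$ be the energy form of a modification $G'$. The cylinder is recurrent, so the finitely supported functions are dense in the Hilbert space of finite-energy functions modulo constants. Hence, for finitely supported $f$ with sum zero, the equation $\Delta_{G'}\phi_f=f$ has a finite-energy solution on $\mathcal{C}$, unique up to a constant, and
$$\mathcal{E}'(\phi_f,v)=-\sum_\mathcal{C}fv\quad\textrm{for every }v\textrm{ of finite energy}.$$
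The function $f_0=-\Delta_{G'}\ell_G$ on $\mathcal{C}$ is finitely supported with sum zero. We set $\ell'=\ell_G+\phi_{f_0}$, which is a harmonic function on $G'$.

Let $G'_P$ be the graph of period $P$ that agrees with $G'$ at the heights in $[-P/2,P/2)$. The function $\ell_{G'_P}-\ell_G$ descends to the torus $\mathcal{C}/P\Z e_d$ and has Laplacian $f_0$ there. Its energy is thus bounded independently of $P$. By the uniqueness above,
\begin{equation}\label{layer_1}\nabla\ell_{G'_P}\rightarrow\nabla\ell'\quad\textrm{pointwise as }P\rightarrow\infty.\end{equation}
By Proposition \ref{coordinate}, $\nabla_1\ell'$ is a nonnegative solution of (\ref{adjoint}) for $G'$. Its sum over each circle in the direction $e_1$ is $H$. Irreducibility gives
\begin{equation}\label{layer_2}0<\nabla_1\ell'\leq H\quad\textrm{everywhere}.\end{equation}

Let $G''$ be another modification. Since $\ell'$ and $\ell''$ are harmonic on their respective graphs, $\mathcal{E}'(\ell''-\ell',v)=-\sum_\mathcal{C}(a''-a')\nabla_1\ell''\,\nabla_1v$ for finitely supported $v$, and therefore for all $v$ of finite energy. Let $f$ be the projection of $(T^*)^j\sigma(\cdot-y)$, and write $\phi_{\sigma,y}=\phi_f$ for its potential on $G'$. Taking $v=\phi_{\sigma,y}$ gives
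\begin{equation}\label{layer_3}\lambda_{\sigma,y}(\ell'')-\lambda_{\sigma,y}(\ell')=\sum_\mathcal{C}(a''-a')\,\nabla_1\ell''\,\nabla_1\phi_{\sigma,y}.\end{equation}

\emph{Step 2: if $y_d\geq0$, then $\nabla_1\phi_{\sigma,y}$ does not vanish identically on two consecutive negative heights.} Suppose that it does, and write $\phi=\phi_{\sigma,y}$. The sums of $f$ over circles in the direction $e_1$ are zero. The corresponding sums of $\phi$ form a $\Delta_\perp$-harmonic function of finite energy, hence a constant, which we normalize to be zero. Then $\phi$ itself vanishes on the two heights. By propagation, $\phi$ vanishes at all heights up to $y_d$ and is integer-valued everywhere. Having finite energy, it is constant at all large heights, and the normalization makes this constant zero. Propagating downward, we find that $\phi=0$ at all heights $k\geq y_d+r-1$.

Now let $\psi:\Z^d\rightarrow\Z$ be the solution of $\Delta_G\psi=\sigma(\cdot-y)$ that vanishes at all heights up to $y_d$. At the heights up to $y_d+r$, it is supported within $\ell^\infty$-distance $r$ of $y+\square$. It cannot vanish on both of the heights $y_d+r-1$ and $y_d+r$, for it would then be finitely supported, contrary to Proposition \ref{dissociated}. The same is true of $(T^*)^j\psi$, because $T^*$ is injective on finitely supported functions, and of its projection to $\mathcal{C}$, because $H>3r+jp$. But $G'=G$ at nonnegative heights, so propagation identifies this projection with $\phi$. This is a contradiction.

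\emph{Step 3: for any finite list of pairs $(\sigma,y)$ with $y_d\geq0$, some modification makes all the numbers $\lambda_{\sigma,y}(\ell')$ nonzero.} Suppose that $\lambda_{\sigma,y}(\ell')=0$ for one member of the list. By Step 2, for every $k<0$ there is a pair of edges, at the heights $2k$ and $2k+1$, on at least one of which $\nabla_1\phi_{\sigma,y}\neq0$. If this pair has a missing edge on which the gradient is nonzero, restore that edge. Otherwise, delete an edge of the pair on which the gradient is nonzero, and restore its partner if the partner is missing.

In both cases we obtain a modification $G''$ for which exactly one term of the sum in (\ref{layer_3}) is nonzero, by (\ref{layer_2}). Thus $\lambda_{\sigma,y}(\ell'')\neq0$. For the other members of the list, the right side of (\ref{layer_3}) tends to zero as $k\rightarrow-\infty$, by (\ref{layer_2}) and the finiteness of the energies. So the numbers that were nonzero remain so when $k$ is sufficiently negative. Finitely many repetitions prove the claim.

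\emph{Step 4: from a finite list to most points.} By propagation, the space $\mathcal{H}$ of $G$-harmonic functions on $\mathcal{C}$ is finite-dimensional. The shift $\Lambda h=h(\cdot+re_d)$ is an invertible linear map of $\mathcal{H}$. Choose $N\geq1$ such that no ratio of two distinct eigenvalues of $\Lambda^N$ is a root of unity. Apply Step 3 to all $\sigma\in\mathcal{S}$ and all $y\in r\Z^d\cap([0,H)^{d-1}\times[0,Nr))$. Let $G'$ be the resulting modification, let its changes lie at heights in $[-b,0)$, and put $G_P=G'_P$. By (\ref{layer_1}), for large $P$ we have $\lambda_{\sigma,y}(\ell_{G_P})\neq0$ for every listed pair.

At the heights in $[0,P-b)$, the function $\ell_{G_P}-\ell_G$ is $G$-harmonic, so it agrees there with some $h_P\in\mathcal{H}$. Also $T^j\ell_G=0$. Hence, for a listed pair and integers $t\geq0$ with $y_d+tNr+r\leq P-b$,
$$\lambda_{\sigma,y+tNre_d}(\ell_{G_P})=\lambda_{\sigma,y}(\Lambda^{Nt}h_P)=:\beta_t.$$
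The sequence $\beta_t$, defined by the middle expression for all $t\geq0$, has the form $\sum_iw_i(t)\tau_i^t$. Here the $w_i$ are polynomials and the $\tau_i\neq0$ are the distinct eigenvalues of $\Lambda^N$.

Suppose that $\beta_t$ vanishes on an arithmetic progression of length $\dim\mathcal{H}$ and difference $k$. By the Cayley-Hamilton theorem it vanishes on the infinite continuation of this progression. Since the numbers $\tau_i^k$ are distinct, every $w_i$ is then zero, contrary to $\beta_0\neq0$. The zeros of $\beta_t$ therefore contain no progression of this fixed length. By Szemer\'edi's theorem \cite{Sz}, there are $o(P)$ zeros in $[0,P]$. The list is finite, and $T^j\ell_{G_P}$ has period $H$ in the first $d-1$ variables, so the proof is complete.\end{proof}

\section{The Dilute Scales}

We now prove that every large sandpile on $G_P$ leaves a fixed fraction of its capacity unused. The first proposition says that a generic box can be nearly full only for a small set of slopes.

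\begin{prop}\label{count} There is an absolute constant $\kappa>0$ with the following property. Assume (\ref{steady}), and let $r$ be large in terms of $d$ and $p$. Let $h:\square\rightarrow\mathbb{Q}$ satisfy $\sum\sigma h\neq0$ for all $\sigma\in\mathcal{S}$. Then there is a closed periodic set $I(h)\subset\R$, of density at most $1/8$, that contains every $t$ for which there exist $V:\square\rightarrow[-r^d,r^d]$ and $s:\Z^d\rightarrow\{0,\ldots,2d-1\}$ with
$$th+V\textrm{ integer-valued},\qquad\Delta_GV=T^js\textrm{ in the interior of }\square,\qquad\sum_\square(2d-1-s)\leq\kappa r^d.$$\end{prop}

\begin{proof} The last condition leaves at most $\binom{r^d+\floor{\kappa r^d}}{\floor{\kappa r^d}}$ possibilities for $s$ on $\square$. We fix $\kappa$ so that this is at most $(1.1)^{r^d}$. The restriction of $T^js$ to $\square$ involves only $jpr^{d-1}$ further values of $s$. Round the values of $V$ at the non-interior sites of $\square$ to multiples of $1/6$, and let $V_0$ solve $\Delta_GV_0=T^js$ with these boundary values. The maximum principle gives $\abs{V-V_0}\leq1/6$. The function $V_0$ belongs to a family, independent of $t$, with at most $(1.1)^{r^d}\exp(C(d,p)r^{d-1}\log r)$ members.

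For each member $V_0$ of this family, consider the Riesz product
$$\Phi(t)=\prod_{x\in S}\Big(1+\cos2\pi\big(th(x)+V_0(x)\big)\Big)\geq0.$$
It is periodic in $t$. When it is expanded into exponentials, each term other than $1$ has frequency $\sum\sigma h\neq0$ for some $\sigma\in\mathcal{S}$. So $\Phi$ has mean one. If $th+V_0$ is everywhere within $1/6$ of an integer, then $\Phi(t)\geq(3/2)^{\abs{S}}$. The set of such $t$ thus has density at most $(2/3)^{r^d/2}$. Let $I(h)$ be the union of these sets over the family. Since $1.1\sqrt{2/3}<1$, its density is at most $1/8$ for large $r$.\end{proof}

\begin{prop}\label{dilute} There exists $c_*=c_*(d)>0$ with the following property. Assume (\ref{steady}) and let $\delta>0$. There is an admissible graph $G'$, whose period is a multiple of $p$, such that $\dist(G,G')<\delta$ and, for all large $n$ and all $z\in\Z^d$,
$$\abs{A^{G'}_{n,z}}\geq(1+c_*)\abs{B_{r_n}}.$$\end{prop}

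\begin{proof} We choose $r$ large in terms of $d$ and $p$, then take $G'=G_P$ from Proposition \ref{layer} with $P$ large, and finally take $R=n^{1/d}$ large. Since $\dist(G,G')\leq b/P$ and $\zeta(G')\leq\zeta(G)+b/P$, the graph $G'$ is admissible and close to $G$. Write $\ell=\ell_{G'}$. We recall that $c$ and $C$ depend only on $d$, and we write $C_p$ for constants depending on $d$ and $p$.

\emph{Step 1: a set of unfavorable slopes.} A \emph{cell} is a translate of $[0,P)^d$ by an element of $P\Z^d$, and its \emph{center} is the corresponding translate of $[P/4,3P/4)^d$. The center is tiled by $J=(P/2r)^d$ boxes $y+\square$ with $y\in r\Z^d$. For large $P$, at most $J/4$ of them are not generic. For a generic box, let $I_y=I(T^j\ell(\cdot+y))$. These sets are the same for all cells, and have a common period.

By Markov's inequality, the numbers $t$ that lie in $I_y$ for at most $J/4$ generic boxes of a center form a periodic set of density at least $1/2$. Remove from it the bounded interval on which $\abs{t}\min\nabla_1\ell\leq P^{2d+5}$, and call the remainder $E$. Then
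\begin{equation}\label{dilute_1}\Theta(t):=\int_0^t\mathbf{1}_E\quad\textrm{satisfies}\quad\abs{\Theta(t)}\geq\abs{t}/2-C',\end{equation}
where $C'$ does not depend on $n$ or $z$.

\emph{Step 2: the slope of the odometer is often unfavorable.} Let $u$ and $s$ be the odometer and final configuration on $G'$, and define
$$\xi_i(x)=\frac{u(x+Pe_i)-u(x)}{P},\qquad\Pi_\theta=\{x:\abs{x_d-z_d}\geq\theta R\}.$$
By Proposition \ref{app_sand}, $u$ and $s$ are supported in $B_{C_0R}(z)$. Since $s\leq2d$, there is $c_1=c_1(d)>0$ such that at least $n/2$ grains end in $\Pi_{3c_1}$. For an integer $k\geq1$, testing $s=n\delta_z+\Delta_{G'}u$ against $(\abs{x_d-z_d}-k)_+$ gives
$$\sum_{\abs{x_d-z_d}=k}u(x)=\sum_x(\abs{x_d-z_d}-k)_+\,s(x).$$
Summing over $c_1R\leq k\leq2c_1R$, we find $\sum_{\Pi_{c_1}}u\geq cR^{d+2}$.

On a line parallel to $e_1$, telescoping gives $\max u\leq CR\max\abs{\xi_1}$, and so $\sum u\leq CR^2\max\abs{\xi_1}$. Hence the sum of $\max\abs{\xi_1}$ over the lines in $\Pi_{c_1}$ is at least $cR^d$. Only $CR^{d-1}$ lines contribute, and $\xi_1$ has finite support on each. It follows from (\ref{dilute_1}) that, for large $R$,
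\begin{equation}\label{dilute_2}\sum_{\Pi_{c_1}}\abs{\nabla_1\Theta(\xi_1)}\geq cR^d.\end{equation}

We next bound $\nabla\xi_i$. By Proposition \ref{app_sand}, $u\leq CR^2$ on $\Pi_{c_1/8}$. Caccioppoli's inequality (\ref{caccioppoli}) gives $\sum_{\Pi_{c_1/4}}\abs{\nabla u}^2\leq CR^{d+2}$, and therefore $\sum_{\Pi_{c_1/3}}\xi_i^2\leq CR^{d+2}$. By periodicity, on $\Pi_{c_1/3}$,
$$\Delta_{G'}\xi_i=\nabla_i\Big(\frac1P\sum_{k=0}^{P-1}s(\cdot+ke_i)\Big).$$
The function in parentheses is bounded by $2d$. A second use of (\ref{caccioppoli}) gives
\begin{equation}\label{dilute_3}\sum_{i=1}^d\sum_{\Pi_{c_1/2}}\abs{\nabla\xi_i}^2\leq CR^d.\end{equation}

Let $X$ be the set of $x\in\Pi_{c_1}$ such that the closed interval with endpoints $\xi_1(x)$ and $\xi_1(x+e_1)$ meets $E$. On $\Pi_{c_1}$ we have $\abs{\nabla_1\Theta(\xi_1)}\leq\mathbf{1}_X\abs{\nabla_1\xi_1}$. So (\ref{dilute_2}), (\ref{dilute_3}) and the Cauchy-Schwarz inequality give $\abs{X}\geq cR^d$.

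Call a cell \emph{regular} if $\abs{\nabla\xi_i}\leq P^d$, for every $i$, at all sites within distance two of it. By (\ref{dilute_3}), the irregular cells that meet $\Pi_{c_1}$ have total volume at most $CR^dP^{-d}$. For large $P$, we conclude that
\begin{equation}\label{dilute_4}\textrm{at least }c(R/P)^d\textrm{ regular cells meet }X.\end{equation}

\emph{Step 3: each such cell has unused capacity.} Fix a regular cell $Y$ and $x_0\in X\cap Y$. Choose $t\in E$ with $\abs{t-\xi_1(x_0)}\leq P^d$, and set
$$v=u-t\ell-\sum_{i=2}^d\xi_i(x_0)x_i-v_0,$$
where the constant $v_0$ makes $v$ have mean zero on $Y$. Then $\Delta_{G'}v=s$ on $Y$. By regularity, $\abs{v(x+Pe_i)-v(x)}\leq CP^{d+2}$ within distance one of $Y$. The periodic extension of $v|_Y$ therefore has Laplacian bounded by $CP^{d+2}$, and the Poincar\'e inequality on the torus gives
\begin{equation}\label{dilute_5}\Big(P^{-d}\sum_Yv^2\Big)^{1/2}\leq CP^{d+4}.\end{equation}
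In particular $\abs{v}\leq CP^{2d+4}$ on $Y$. Since $\abs{t}\nabla_1\ell>P^{2d+5}$, the function $u\geq0$ is strictly monotone along each segment in $Y$ parallel to $e_1$. Thus $u>0$ on the center of $Y$, which is therefore contained in $A$.

Choose concentric cubes $Y_0\supset\cdots\supset Y_j$ in $Y$, with equally spaced side lengths, such that $Y_0$ has side $3P/4$ and $Y_j$ is the center. For large $P$ we have $G'=G$ on $Y_0$. Let $N_i=(P^{-d}\sum_{Y_i}\abs{T^iv}^2)^{1/2}$. From $\Delta_Gv=s$, (\ref{caccioppoli}) and (\ref{dilute_5}), we obtain $N_1\leq C_pP^{d+3}$. For $1\leq i<j$, we have $\Delta_GT^iv=T^is$ on $Y_i$, and $T^is$ is the image under $\nabla_1$ of a function bounded by $C_p$. So (\ref{caccioppoli}) gives $N_{i+1}\leq C_p(N_i/P+1)$. Since $j=d+4$, it follows that $N_j\leq C_p$.

Hence $\max\abs{T^jv}>r^d$ on at most $C_pr^{-d}J$ boxes of the center. For large $r$, this is at most $J/4$. Together with Step 1, we find at least $J/4$ boxes $y+\square$ that are generic, have $t\notin I_y$, and satisfy $\abs{T^jv}\leq r^d$. On each of them
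$$t\,T^j\ell+T^jv=T^ju\;\textrm{ is integer-valued}\quad\textrm{and}\quad\Delta_GT^jv=T^js.$$
Proposition \ref{count} shows that $\sum_{y+\square}(2d-1-s)>\kappa r^d$. The sum of $2d-1-s$ over the center of $Y$ is therefore at least $2^{-d-2}\kappa P^d$.

Summing over the cells in (\ref{dilute_4}), we conclude that
$$(2d-1)\abs{A}-n=\sum_A(2d-1-s)\geq c_*n,$$
with $c_*>0$ depending only on $d$.\end{proof}

\section{A Proof of Nonconvergence}

It remains to alternate the two constructions and to shift the result at random.

\begin{proof}[Proof of Theorem \ref{main}] Choose $M$ so large that $M^{-3}<\epsilon$ and that $C/M<\epsilon$ in Proposition \ref{dense}. Starting from an admissible graph, we construct admissible graphs $G_k$, periods $P_k\rightarrow\infty$ with $P_k\mid P_{k+1}$, and increasing integers $n_k$. We use Proposition \ref{dense} for odd $k$ and Proposition \ref{dilute} for even $k$, so that the conclusion of the respective proposition holds for $G_k$ and $n_k$. With $C_0$ as in Proposition \ref{app_sand} and $R_k=C_0n_k^{1/d}+2$, we require at each step that
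\begin{equation}\label{proof_1}\dist(G_k,G_{k+1})\leq2^{-k}R_k^{-d}.\end{equation}

Let $\Omega$ be the inverse limit of the groups $\Z^d/P_k\Z^d$, with its Haar probability measure, and write $\omega=(\omega_k)$. The group $\Z^d$ is dense in $\Omega$, so it acts ergodically by translation. Let $G_k^\omega=G_k-\omega_k$. By (\ref{proof_1}), the graphs $G_k^\omega$ and $G_{k+1}^\omega$ differ in $B_{R_k}$ with probability at most $C2^{-k}$. By the Borel-Cantelli lemma, $G_k^\omega$ almost surely converges to a graph $G^\omega$, and
\begin{equation}\label{proof_2}G^\omega=G_k^\omega\;\textrm{ in }B_{R_k}\quad\textrm{for all large }k.\end{equation}
The map $\omega\mapsto G^\omega$ commutes with translations, so its law is stationary and ergodic. The graph $G^\omega$ is a translate of a member of $\cG$, hence connected. Each edge is missing with probability at most $M^{-3}$.

By (\ref{proof_2}) and Proposition \ref{app_sand}, for large $k$ the pile of $n_k$ grains at the origin of $G^\omega$ is a translate of the pile on $G_k$ with source $\omega_k$. The even indices give (\ref{intro_dilute}).

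For the odd indices, let $\Omega_0$ be the event that $\omega_k\in B_{\nu P_k}+P_k\Z^d$ for infinitely many odd $k$. The individual events have probability at least $c\nu^d$, so $\Omega_0$ has positive probability. By ergodicity, almost every $\omega$ has a translate in $\Omega_0$. Since $P_k\rightarrow\infty$, we then have $\omega_k\in B_{2\nu P_k}+P_k\Z^d$ for infinitely many odd $k$. This gives (\ref{intro_dense}).

We now deduce the last assertion. Choose $\theta=\theta(d)>0$ with $(1+4\theta)^d<1+c_*/2$, and let $\epsilon<\theta$. Then (\ref{intro_dense}) and (\ref{intro_dilute}) show at once that $\abs{A_n}/n$ does not converge. Along the sequence (\ref{intro_dense}), the set $A_n$ and the supports of $s_n$ and $u_n$ lie in $B_{(1+\theta)r_n}$.

Along the sequence (\ref{intro_dilute}), at least $cn$ sites of $A_n$ lie in $B_{Cr_n}\setminus B_{(1+4\theta)r_n}$. This rules out a Hausdorff limit. Each of these sites is adjacent to a site that toppled. By Proposition \ref{app_sand}(a), at least $cn$ grains therefore end in $B_{Cr_n}\setminus B_{(1+3\theta)r_n}$. By Proposition \ref{app_sand}(b) and (\ref{harnack}), we also have $u_n\geq cr_n^2$ on some ball of radius $cr_n$ in $B_{Cr_n}\setminus B_{(1+2\theta)r_n}$.

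Note that $r_n=n^{1/d}r_1$. Take a nonnegative test function that vanishes near $\overline{B}_{(1+\theta)r_1}$ and equals one on $B_{Cr_1}\setminus B_{(1+2\theta)r_1}$. For large $n$, its integrals against the functions (\ref{intro_scaled}) are zero along the first sequence and at least $c$ along the second.\end{proof}

\section{Appendix}

This section contains the standard estimates used above. We include enough detail to show that they are uniform over $\cG$.

\begin{prop}\label{app_elliptic} Let $G\in\cG$. Let $D\subset\Z^d$ be finite, let $r\geq20$, and let $D^r$ be the $r$-neighborhood of $D$. If $\Delta_Gv=f+\sum_i\nabla_ib_i$ on $D^r$, then
\begin{equation}\label{caccioppoli}\sum_D\abs{\nabla v}^2\leq C\sum_{D^r}\big(r^{-2}v^2+r^2f^2+\abs{b}^2\big).\end{equation}
The same bound holds with $f=b=0$ if $v$ is nonnegative and subharmonic on $D^r$. For $r\geq1$, if $v\geq0$ is subharmonic on $B_r(x)$, then
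\begin{equation}\label{meanvalue}v(x)^2\leq Cr^{-d}\sum_{B_r(x)}v^2,\end{equation}
and every $v\geq0$ satisfies
\begin{equation}\label{harnack}\max_{B_r(x)}v\leq C\Big(\min_{B_r(x)}v+r^2\max_{B_{2r}(x)}\abs{\Delta_Gv}\Big).\end{equation}
In the last two estimates, nonnegativity is needed only on the balls involved and their neighbors.\end{prop}

\begin{proof} For (\ref{caccioppoli}), route the flux carried by each missing edge along its detour, and test the equation against $\eta^2v$ for a cutoff $\eta$. Then use the detours again to bound the gradient on the missing edges.

The detours also show that $G$ satisfies volume doubling and the Poincar\'e inequality, with constants depending only on $d$. On graphs of bounded degree, these two properties imply the Harnack inequality for nonnegative harmonic functions and the mean value inequality (\ref{meanvalue}), see Delmotte \cite{De} and Coulhon and Grigor'yan \cite{CG}. Since $\Delta_Gx_d^2=2$, the solution of $\Delta_Gw=f$ in a ball of radius $2r$, with zero boundary values, satisfies $\abs{w}\leq Cr^2\max\abs{f}$. This gives (\ref{harnack}).\end{proof}

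In the usual way, (\ref{harnack}) implies an interior H\"older estimate. The next proposition adapts to $\cG$ some bounds that are familiar on $\Z^d$, compare \cite{FLP,PS}.

\begin{prop}\label{app_sand} There exist $c_0,C_0>0$, depending only on $d$, such that the following hold for the sandpile on any $G\in\cG$ with $n=R^d$ grains at $z$.
\begin{enumerate}
\item[(a)] If $u(x)>0$, then $s(x)+s(x+e_d)\geq1$.
\item[(b)] If $0<r\leq\abs{x-z}$ and $u\leq c_0r^2$ on $B_r(x)$, then $u(x)=0$.
\item[(c)] For $\theta>0$ and $n\geq n_0(d,\theta)$, we have $u\leq C(d,\theta)R^2$ outside $B_{\theta R}(z)$.
\item[(d)] For $n\geq n_0(d)$, we have $A\subset B_{C_0R}(z)$.
\end{enumerate}\end{prop}

\begin{proof} The last toppling at either $x$ or $x+e_d$ leaves a grain at the other site. This proves (a).

Assertion (b) is clear if $c_0r^2<1$. Otherwise $r\geq c_0^{-1/2}$ is large, and it suffices to show that the hypothesis passes from $r$ to $r/4$. Let $\eta$ be a cutoff that equals one on $B_{2r/3}(x)$ and is supported in $B_{3r/4}(x)$. Since $\Delta_Gu=s\geq0$ on $B_r(x)$, (\ref{caccioppoli}) gives
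$$\sum\eta s=-\sum\nabla\eta\cdot\mathbf{a}\nabla u\leq Cr^{d-2}\max_{B_r(x)}u\leq Cc_0r^d.$$
By (a), $u$ is positive at no more than $Cc_0r^d$ sites of $B_{r/2}(x)$. By (\ref{meanvalue}), $u\leq Cc_0^{3/2}r^2$ on $B_{r/4}(x)$. This is at most $c_0(r/4)^2$ when $c_0$ is small.

By (a), at most $2n$ sites topple, so every ball of radius $CR$ contains a zero of $u$. Any site outside $B_{\theta R}(z)$ can thus be joined to a zero of $u$ by a chain of $C(d,\theta)$ balls of radius $\theta R/4$ whose doubles avoid $z$. Then (\ref{harnack}) gives (c). Finally, (d) follows from (c) with $\theta=1$ and (b) with $r=\abs{x-z}/2$.\end{proof}

The last proposition is periodic homogenization in the form that we need. The proof is Tartar's method of oscillating test functions, see Jikov, Kozlov and Oleinik \cite{JKO}.

\begin{prop}\label{app_homog} Let $D$ be a bounded Lipschitz open set, partitioned up to a null set into finitely many open sets $D_i$. Let $G^i\in\cG$ be periodic, and let $\alpha=\alpha(G^i)$ on $D_i$. Suppose that $G_R\in\cG$ agrees with $G^i$ at all but $o(R^d)$ sites of $RD_i$. Let $f$ be bounded and almost everywhere continuous, let $g_0$ be Lipschitz, and let
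$$\Delta_{G_R}g_R=f(\cdot/R)\;\textrm{ in }RD,\qquad g_R=R^2g_0(\cdot/R)\;\textrm{ elsewhere}.$$
Then $R^{-2}g_R(\floor{Rx})$ converges, locally uniformly in $D$, to the solution $g\in g_0+H^1_0(D)$ of $L_\alpha g=f$.

Suppose in addition that $\alpha$ is constant, and let $\Gamma_R$ and $\Gamma$ be the Green's functions of $-\Delta_{G_R}$ in $RD$ and of $-L_\alpha$ in $D$. If $z_R/R\rightarrow y\in D$, then $R^{d-2}\Gamma_R(\floor{Rx},z_R)\rightarrow\Gamma(x,y)$ locally uniformly in $D\setminus\{y\}$.\end{prop}

\begin{proof} The barrier $x_d^2$ gives $\abs{g_R}=O(R^2)$ on $RD$, and the energy estimate gives $\sum\abs{\nabla g_R}^2=O(R^{d+2})$ over the dilate of any fixed ball. By the H\"older estimate, along a subsequence the rescaled functions converge locally uniformly in $D$ to some $g\in g_0+H^1_0(D)$. We may also assume that the rescalings of $R^{-1}\nabla g_R$ converge weakly in $L^2$ to the gradient of $g$, and that those of $R^{-1}a_R\nabla_1g_R$ converge weakly to some $F$. Then $\partial_1F+\sum_{k\geq2}\partial_k^2g=f$, and it remains to identify $F$.

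Let $\phi\in C_c^\infty(D_i)$ and $\phi_R=\phi(\cdot/R)$, and let $\ell$ and $\mathbf{a}$ belong to $G^i$. Testing the equation against the bounded function $\phi_R(\ell-x_1)$ gives
$$\sum\phi_R\nabla g_R\cdot\mathbf{a}_R(\nabla\ell-e_1)=O(R^d).$$
The periodic field $\mathbf{a}\nabla\ell-\alpha(G^i)e_1$ is divergence free and has mean zero. Summation by parts and the uniform convergence give
$$\sum\phi_R\nabla g_R\cdot(\mathbf{a}\nabla\ell-\alpha(G^i)e_1)=o(R^{d+1}).$$
By the Cauchy-Schwarz inequality, replacing $\mathbf{a}$ by $\mathbf{a}_R$ here costs $o(R^{d+1})$. Subtracting the two identities yields $\sum\phi_R(a_R-\alpha(G^i))\nabla_1g_R=o(R^{d+1})$. Hence $F=\alpha\partial_1g$, and the uniqueness of $g$ proves the first assertion.

For the second, take $g_0=0$ and evaluate $g_R$ at $z_R$. By the symmetry of the Green's functions, $R^{d-2}\Gamma_R(\floor{Rx},z_R)$ converges to $\Gamma(x,y)$ against continuous test functions. Away from the pole these functions are nonnegative and harmonic, so (\ref{harnack}) and the H\"older estimate make the convergence locally uniform.\end{proof}

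\end{document}
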